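\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\begin{document}

\begin{center}
\begin{large}{\bf Critical uniform field for a particle in noncommutative phase space with preserved time reversal and rotational symmetries}\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
A particle in a uniform field is considered in a rotationally and time reversal invariant phase space in which both coordinates and momenta are noncommutative. The tensors of noncommutativity are built from auxiliary oscillators of frequency $\omega$. We determine the spectrum of the total Hamiltonian without averaging over these oscillators and without expanding in the parameters of noncommutativity. For commuting coordinates there is a critical force $\alpha_c$, which is found exactly. The spectrum is discrete below $\alpha_c$, equals $[2\hbar\omega,\infty)$ at $\alpha_c$, and is the whole real line above $\alpha_c$. If the coordinates are also noncommutative, the spectrum is the whole real line in every nonzero field. For large $\omega$ we obtain the levels, the wave functions and the effective mass to all orders in $\alpha/\alpha_c$. For arbitrary $\omega$ we find the law by which the levels collapse at the critical field.

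\medskip
{\bf Key words:} noncommutative phase space, time reversal symmetry, rotational symmetry, particle in uniform field, spectral transition

PACS number(s): 02.40.Gh, 03.65.-w, 03.65.Db

\section{Introduction}

String theory and quantum gravity suggest that distances shorter than the Planck length $l_P$ cannot be resolved \cite{SW,DFR}. One way to describe this in quantum mechanics is to deform the commutation relations. In a noncommutative phase space of canonical type one has
\begin{equation}
[X_i,X_j]=i\hbar\theta_{ij},\quad [X_i,P_j]=i\hbar(\delta_{ij}+\gamma_{ij}),\quad [P_i,P_j]=i\hbar\eta_{ij}.
\end{equation}
Many systems have been examined with constant $\theta_{ij}$, $\eta_{ij}$ (see, for instance, \cite{Gamboa,Chaichian,Bertolami}). Constant parameters break the rotational and the time reversal symmetries. The rotational symmetry was restored in \cite{GT14,GT17} by constructing the parameters from variables of auxiliary harmonic oscillators. An algebra of this kind which has both symmetries was given in \cite{GST}.

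For commuting momenta, the problem of a particle in a uniform field was solved exactly by Gnatenko and Tkachuk \cite{GT16} and, in the time reversal invariant algebra, by Gnatenko, Stakhur and Kryzhova \cite{GSK}. The Hamiltonian is then quadratic, and noncommutativity changes the mass for the motion across the field. For noncommuting momenta the Hamiltonian is quartic. To our knowledge it has been treated only to second order in the parameters of noncommutativity, by averaging over the ground states of the oscillators \cite{GS,G18a,G18b,GT23}. The averaged Hamiltonian describes a harmonically trapped particle. Its spectrum is discrete for every field, and the field only shifts it by a constant \cite{G18a}.

In the present paper we treat the quartic Hamiltonian itself and find that this picture does not hold at a finite frequency of the oscillators. The confinement is linear at large distances, and a finite force overcomes it. We find this force and determine, for all values of the parameters, whether the spectrum is discrete, a half-line or the whole line. We also extend the energy, wave functions and effective mass of \cite{GSK} to noncommuting momenta, asymptotically for large frequency.

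Related mechanisms are known in other models. Confinement by a growing zero-point energy goes back to \cite{AHS,Simon}. Abrupt spectral transitions, caused by a competition of this energy with a negative potential, occur in the Smilansky--Solomyak model and its variants \cite{Smil,Sol,BE,BEKT}. In particular, the sequence ``discrete spectrum, half-line, whole line'' was found in \cite{BEKT} for a class of planar Schr\"odinger operators. Those results do not cover the Hamiltonian considered here.

Section 2 introduces the algebra and the Hamiltonian. In Section 3 we derive an operator identity which gives the critical field. Section 4 treats the critical field, stronger fields and noncommuting coordinates. Energies and wave functions are found in Section 5, and their behavior near the critical field in Section 6. The results are summarized in the Conclusion.

\section{Time reversal and rotationally invariant algebra with noncommutativity of coordinates and momenta}

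The algebra of \cite{GST} is defined by
\begin{equation}
\theta_{ij}=\sum_k\varepsilon_{ijk}\theta_k,\quad \eta_{ij}=\sum_k\varepsilon_{ijk}\eta_k,\quad \gamma_{ij}=\frac14\sum_k\theta_{ik}\eta_{jk},
\end{equation}
with ${\bm\theta}=c_\theta{\bf p}^a/\hbar$ and ${\bm\eta}=c_\eta{\bf p}^b/\hbar$. Here $c_\theta$, $c_\eta$ are constants. The vectors ${\bf p}^a$, ${\bf p}^b$ are the momenta of two independent three-dimensional oscillators with coordinates ${\bf a}$, ${\bf b}$, frequency $\omega$ and oscillator length $l_P$. As in \cite{GST}, the algebra is realized by
\begin{equation}
{\bf X}={\bf x}+\tfrac12\,{\bm\theta}\times{\bf p},\qquad {\bf P}={\bf p}-\tfrac12\,{\bm\eta}\times{\bf x},
\end{equation}
where ${\bf x}$, ${\bf p}$ are canonical. For a particle of mass $m$ under a force $\alpha$ the total Hamiltonian is
\begin{equation}
H=\frac{P^2}{2m}-\alpha X_3+H^a_{osc}+H^b_{osc}.\label{H}
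\end{equation}
The case $c_\eta=0$ is solved in \cite{GSK}, so we take $c_\eta\neq0$. The inversion of the oscillator $b$ changes the sign of $c_\eta$, and a rotation changes the sign of $\alpha$. We may therefore assume $c_\eta>0$, $\alpha\geq0$.

Let us introduce
\begin{gather}
\Omega=\frac{c_\eta}{2ml_P},\qquad \alpha_c=\Omega\sqrt{m\hbar\omega},\label{ac}\\
g=\frac{\Omega}{\omega},\qquad \tau=\frac{\alpha}{\alpha_c},\qquad
\kappa=\frac{\alpha c_\theta}{2l_P}\sqrt{\frac{m}{\hbar\omega}}=\tau\,\frac{c_\theta c_\eta}{4l_P^2}.
\end{gather}
The quantity $\Omega$ is the frequency of the trap in the averaged theory \cite{GS}. For $\tau\leq1$ we also write $\beta=\sqrt{1-\tau^2}$.

We measure lengths in units of $\ell=\sqrt{\hbar/m\omega}$ and momenta of the particle in units of $\hbar/\ell$. As independent variables of the oscillators we take ${\bf u}=l_P{\bf p}^a/\hbar$ and ${\bf y}=l_P{\bf p}^b/\hbar$. Their conjugates are ${\bf v}=-{\bf a}/l_P=-i\nabla_u$ and ${\bf q}=-{\bf b}/l_P=-i\nabla_y$. Then $H=\hbar\omega h/2$, where
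\begin{gather}
h=h_0+u^2+v^2-2g\tau x_3-2\kappa(u_1p_2-u_2p_1),\label{h}\\
h_0=P^2+q^2+y^2,\qquad {\bf P}={\bf p}-g\,{\bf y}\times{\bf x}.\label{h0}
\end{gather}
A Fourier transformation in ${\bf u}$ turns (\ref{h}) into the Hamiltonian for the algebra of \cite{GT17}, so all the results hold for that algebra too.

We define $h$ on Schwartz functions in $L^2(\mathbb R^9)$. For $\kappa=0$ it is essentially self-adjoint. This follows from Kato's theorem \cite{Kato}, by which $(-i\nabla-{\bf A})^2+V$ is essentially self-adjoint on $C_0^\infty$ if ${\bf A}$, $V$ are smooth and $V$ is bounded below by $-o(r^2)$ at large distances $r$. For any $\kappa$, $h$ commutes with the time reversal $\psi({\bf x},{\bf y},{\bf u})\to\psi^*({\bf x},-{\bf y},-{\bf u})$. Hence it has self-adjoint extensions (\cite{RS}, Theorem X.3). Our statements for $\kappa\neq0$ hold for each of them.

\section{Linear confinement and critical field in noncommutative phase space}

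Let us write $h_0$ as a sum of squares. We put $\gamma=\sqrt{1+g^2x^2}$ and introduce the matrix
\begin{equation}
\Gamma_{jk}=\gamma\delta_{jk}-\frac{g^2x_jx_k}{\gamma+1}.
\end{equation}
It has the eigenvalue $1$ along ${\bf x}$ and the double eigenvalue $\gamma$ across ${\bf x}$. The angular momentum ${\bf L}={\bf x}\times{\bf p}$ commutes with $\gamma$, so the components of
\begin{equation}
{\bf G}=\Gamma{\bf y}-\frac{g}{\gamma}{\bf L}
\end{equation}
are symmetric operators, with $[G_j,q_k]=i\Gamma_{jk}$. Using ${\bf x}\cdot{\bf L}={\bf L}\cdot{\bf x}=0$, we get
\begin{align}
G^2&=y^2+g^2({\bf y}\times{\bf x})^2-2g\,{\bf y}\cdot{\bf L}+g^2L^2/\gamma^2,\\
P^2&=p^2+g^2({\bf y}\times{\bf x})^2-2g\,{\bf y}\cdot{\bf L},\\
{\bf p}\cdot\Gamma^{-2}{\bf p}&=p^2-g^2L^2/\gamma^2.
\end{align}
Thus $P^2+y^2=G^2+{\bf p}\cdot\Gamma^{-2}{\bf p}$. For ${\bf B}={\bf G}+i{\bf q}$ we have $G^2+q^2={\bf B}^\dagger\cdot{\bf B}+\mathrm{tr}\,\Gamma$. This gives the exact identity
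\begin{equation}
h_0={\bf B}^\dagger\cdot{\bf B}+{\bf p}\cdot\Gamma^{-2}{\bf p}+1+2\sqrt{1+g^2x^2}.\label{id}
\end{equation}
The first two terms are nonnegative. In ordinary units the last term is the potential
\begin{equation}
\sqrt{\hbar^2\omega^2+\alpha_c^2x^2}.\label{pot}
\end{equation}
Near the origin it equals $\hbar\omega+m\Omega^2x^2/2+\dots$, which is the trap found in \cite{GS}. At large distances it grows only as $\alpha_c|{\bf x}|$.

Let now $\kappa=0$ and $\tau\leq1$. The Cauchy--Schwarz inequality gives $\beta+g\tau x_3\leq\gamma$. Since $u^2+v^2\geq3$, we obtain from (\ref{id})
\begin{equation}
h\geq4+2\gamma-2g\tau x_3\geq4+2\beta.\label{low}
\end{equation}
Moreover, $h_0\geq2g|{\bf x}|$, and therefore
\begin{equation}
h_0-2g\tau x_3=(1-\tau)h_0+\tau(h_0-2gx_3)\geq(1-\tau)h_0.\label{conv}
\end{equation}
Take $\tau<1$ and consider normalized functions with $\langle h\rangle$ bounded by a fixed constant. By (\ref{conv}), (\ref{h0}) and (\ref{id}), the averages of $|{\bf x}|+y^2+u^2$ and of $P^2+q^2+v^2$ are bounded. The first bound makes the tails of these functions uniformly small. The second bounds their gradients in $L^2$ on every ball. By Rellich's theorem the set is precompact, so $h$ has a compact resolvent.

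So, {\it if $c_\theta\alpha=0$ and $\alpha<\alpha_c$, the spectrum of $H$ is purely discrete and}
\begin{equation}
H\geq\hbar\omega\left(2+\sqrt{1-\alpha^2/\alpha_c^2}\right).
\end{equation}
In the next section we show that neither of the two conditions can be relaxed.

\section{Spectrum in strong field and effect of noncommutativity of coordinates}

We use second-order perturbation theory in the following form. Divide the variables into fast and slow ones. Let $T$ be a harmonic oscillator Hamiltonian in the fast variables, shifted so that its normalized ground state satisfies $T\phi=0$. Let $\Pi$ be the projector on $\phi$, and put $Q=T^{-1}(1-\Pi)$. Suppose that
\begin{equation}
h_\epsilon=\epsilon^{-2}T+\epsilon^{-1}V_1+V_0+\epsilon R_\epsilon,\qquad \Pi V_1\Pi=0,\label{form}
\end{equation}
where $V_1$, $V_0$, $R_\epsilon$ are differential operators with polynomial coefficients, and $R_\epsilon$ is polynomial in $\epsilon$. For a Schwartz function $\chi$ of the slow variables we set
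\begin{equation}
\psi_0=\phi\chi,\qquad \psi_1=-QV_1\psi_0,\qquad \psi_2=-Q(V_1\psi_1+V_0\psi_0).\label{corr}
\end{equation}
Each $\psi_j$ is a finite sum of Hermite functions of the fast variables multiplied by Schwartz functions of the slow ones. Let $\psi_\epsilon=\psi_0+\epsilon\psi_1+\epsilon^2\psi_2$. Collecting powers of $\epsilon$, we find that for every real $\lambda$
\begin{gather}
(h_\epsilon-\lambda)\psi_\epsilon=\phi\,(h_{eff}-\lambda)\chi+O(\epsilon),\label{pt}\\
h_{eff}=\langle\phi|V_0-V_1QV_1|\phi\rangle,\label{heff}
\end{gather}
where the remainder is estimated in the $L^2$ norm.

In both our applications $h_{eff}$ is a real quadratic polynomial in canonical variables. Such an operator is essentially self-adjoint on Schwartz functions, by the commutator theorem with the harmonic oscillator as the comparison operator (\cite{RS}, Theorem X.37). Hence for $\lambda$ in its spectrum there are normalized Schwartz functions $\chi$ with arbitrarily small $\|(h_{eff}-\lambda)\chi\|$. Suppose that all $h_\epsilon$ are unitarily equivalent to $h$, by transformations which preserve Schwartz functions. Choosing first $\chi$ and then $\epsilon$ in (\ref{pt}), we see from Weyl's criterion that the spectrum of $h_{eff}$ is contained in the spectrum of every self-adjoint extension of $h$.

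Let us apply this to a particle far from the origin. By rotational invariance we may choose the direction of the field. We consider
\begin{equation}
h=h_0+u^2+v^2-2F_2x_2-2F_3x_3-2\kappa(u_1p_2-u_2p_1)
\end{equation}
and define a number $K$ in two cases:
\begin{itemize}
\item[(A)] $\kappa=0$, $\tau\geq1$. We take $F_3=g$, $F_2=g\sqrt{\tau^2-1}$, $K=0$.
\item[(B)] $\kappa\neq0$. We reverse the field, which also changes the sign of $\kappa$, and take $F_3=-g\tau$, $F_2=0$, $K=\sqrt{2g(1+\tau)}/|\kappa|$.
\end{itemize}
In both cases
\begin{equation}
\kappa F_2=0,\qquad 2g-2F_3-\kappa^2K^2=0.\label{bal}
\end{equation}

First we complete the square in ${\bf u}$, as was done in \cite{GT16,GSK}. The unitary operator $\exp[-i\kappa(v_1p_2-v_2p_1)]$ makes the replacements
\[
u_1\to u_1+\kappa p_2,\quad u_2\to u_2-\kappa p_1,\quad x_1\to x_1-\kappa v_2,\quad x_2\to x_2+\kappa v_1.
\]
The Hamiltonian becomes
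\begin{equation}
P^2+q^2+y^2+u^2+v^2-\kappa^2(p_1^2+p_2^2)-2F_2x_2-2F_3x_3,\label{hs}
\end{equation}
with the shifted $x_1$, $x_2$ standing in ${\bf P}$. Next we extract the factor $e^{iKx_1/\epsilon}$ from the wave function and change the variables:
\begin{equation}
x_1=\frac{s}{\epsilon},\quad x_3=\frac1{\epsilon^{2}}+z,\quad y_1=\epsilon(w_1+st),\quad y_2=\epsilon\Big(w_2+\frac Kg\Big),\quad y_3=t.
\end{equation}
The Jacobian is constant, so after normalization this transformation is unitary. We denote $k_j=-i\partial/\partial w_j$, and let $p_s$, $p_z$, $p_t$ be the momenta conjugate to $s$, $z$, $t$. Then
\begin{equation}
p_1=\frac K\epsilon+\epsilon(p_s-tk_1),\quad q_1=\frac{k_1}{\epsilon},\quad q_2=\frac{k_2}{\epsilon},\quad q_3=p_t-sk_1,
\end{equation}
and
\begin{gather}
P_1=-\frac{gw_2}{\epsilon}+A_1+\epsilon C_1,\qquad P_2=\frac{gw_1}{\epsilon}+A_2+\epsilon C_2,\\
P_3=p_z+Ks+gsw_2+O(\epsilon).
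\end{gather}
Here
\begin{align*}
A_1&=gt(x_2+\kappa v_1), & C_1&=p_s-tk_1-z(gw_2+K),\\
A_2&=p_2+g\kappa tv_2, & C_2&=gz(w_1+st).
\end{align*}
Because of (\ref{bal}), the operator (\ref{hs}) takes the form (\ref{form}) with fast variables $w_1$, $w_2$ and
\begin{align}
T={}&k_1^2+k_2^2+g^2(w_1^2+w_2^2)-2g,\qquad V_1=2g(w_1A_2-w_2A_1),\\
V_0={}&A_1^2+A_2^2+2g(w_1C_2-w_2C_1)+(p_z+Ks+gsw_2)^2+(p_t-sk_1)^2\nonumber\\
&+t^2+u^2+v^2-2\kappa^2K(p_s-tk_1)-\kappa^2p_2^2-2F_2x_2-2F_3z.
\end{align}
In the state $\phi$ we have $\langle w_j^2\rangle=1/2g$ and $\langle k_j^2\rangle=g/2$. Also $Tw_j\phi=2gw_j\phi$. Therefore $\langle\phi|V_1QV_1|\phi\rangle=A_1^2+A_2^2$, and (\ref{heff}) gives
\begin{align}
h_{eff}={}&(p_z+Ks)^2+gs^2+2(g-F_3)z-2F_2x_2-2\kappa^2Kp_s-\kappa^2p_2^2\nonumber\\
&+p_t^2+t^2+u^2+v^2.\label{hinf}
\end{align}

In case (A) with $\tau=1$, this operator is $p_z^2+gs^2+p_t^2+t^2+u^2+v^2$. Its spectrum is $[4,\infty)$, and by (\ref{low}) $h$ has no spectrum below $4$. The point $4$ is not an eigenvalue of $h$, because $\gamma-gx_3>0$ everywhere.

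In case (A) with $\tau>1$, a translation of $x_2$ shifts (\ref{hinf}) by an arbitrary real constant. In case (B) a translation of $z$ does the same. The spectrum of (\ref{hinf}) is then nonempty and invariant under all shifts, so it is the real line.

Together with Section 3, this proves the following classification. {\it For every $c_\eta>0$ and every finite $\omega$, the spectrum of the total Hamiltonian (\ref{H}) is}
\begin{center}
\begin{tabular}{ll}
\hline
$c_\theta\alpha=0$, \ $\alpha<\alpha_c$ & purely discrete and bounded below\\
$c_\theta=0$, \ $\alpha=\alpha_c$ & $[2\hbar\omega,\infty)$, with no ground state\\
$c_\theta=0$, \ $\alpha>\alpha_c$ & $(-\infty,\infty)$\\
$c_\theta\neq0$, \ $\alpha>0$ & $(-\infty,\infty)$, for every self-adjoint extension\\
\hline
\end{tabular}
\end{center}

The last line is an effect of the two noncommutativities acting together. Far from the origin, the matrix $\Gamma^{-2}$ in (\ref{id}) suppresses the kinetic energy across ${\bf x}$. The negative term $-\kappa^2(p_1^2+p_2^2)$ in (\ref{hs}), which in \cite{GSK} only corrects the mass, then dominates however small $\kappa$ is.

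\section{Energy and wave functions of a particle in uniform field below the critical value}

In \cite{GST,GSK} the frequency $\omega$ is assumed to be large. Let us therefore consider $g\to0$ at fixed $\tau<1$ and fixed $\kappa$, so that the force may be any fixed fraction of $\alpha_c$. The potential in (\ref{low}) has its minimum at $g{\bf x}=(\tau/\beta){\bf e}_3$. We put
\begin{equation}
\epsilon=\sqrt g,\qquad g{\bf x}=\frac\tau\beta{\bf e}_3+\epsilon{\bm\zeta},\qquad {\bf p}=\epsilon{\bm\pi},\qquad {\bm\pi}=-i\nabla_\zeta.
\end{equation}
The subscript $\perp$ will denote the components $1$, $2$. The operator $(h-4-2\beta)/g$ has the form (\ref{form}) with fast variables ${\bf y}$, ${\bf u}$, with $R_\epsilon=0$, and with
\begin{align}
T&=q^2+\beta^{-2}y_\perp^2+y_3^2+u^2+v^2-4-2/\beta,\\
V_1&=\frac{2\tau}{\beta}\left[y_1\pi_2-y_2\pi_1+(y_\perp^2-\beta)\zeta_3-y_3\,{\bf y}_\perp\cdot{\bm\zeta}_\perp\right]-2\kappa(u_1\pi_2-u_2\pi_1),\\
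V_0&=({\bm\pi}-{\bf y}\times{\bm\zeta})^2.
\end{align}
The ground state of $T$ is
\begin{equation}
\phi\propto\exp\left(-\frac{y_\perp^2}{2\beta}-\frac{y_3^2+u^2}{2}\right).\label{phi}
\end{equation}
In this state $\langle y_\perp^2\rangle=\beta$, so $\Pi V_1\Pi=0$. The functions produced from $\phi$ by $V_1$ are mutually orthogonal eigenfunctions of $T$ ($j=1,2$):
\begin{center}
\begin{tabular}{lcccc}
\hline
function & $y_j\phi$ & $(y_\perp^2-\beta)\phi$ & $y_3y_j\phi$ & $u_j\phi$\\
eigenvalue & $2/\beta$ & $4/\beta$ & $2+2/\beta$ & $2$\\
squared norm & $\beta/2$ & $\beta^2$ & $\beta/4$ & $1/2$\\
\hline
\end{tabular}
\end{center}
Hence
\begin{align}
\langle\phi|V_1QV_1|\phi\rangle&=(\tau^2+\kappa^2)\pi_\perp^2+\tau^2\beta\zeta_3^2+\tfrac12(1-\beta)\zeta_\perp^2,\\
\langle\phi|V_0|\phi\rangle&=\pi_\perp^2+\pi_3^2+\beta\zeta_3^2+\tfrac12(1+\beta)\zeta_\perp^2,
\end{align}
and the effective Hamiltonian is
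\begin{equation}
h_{eff}=(\beta^2-\kappa^2)\pi_\perp^2+\pi_3^2+\beta\zeta_\perp^2+\beta^3\zeta_3^2.\label{h1}
\end{equation}
In ordinary units it describes a trap centered at $x_3=\alpha/(m\Omega^2\beta)$. The mass along the field is $m$, and the mass across the field is
\begin{equation}
m_{eff}=m\left(1-\frac{\alpha^2c_\theta^2m}{4\hbar\omega l_P^2}-\frac{4\alpha^2ml_P^2}{\hbar\omega c_\eta^2}\right)^{-1}.\label{meff}
\end{equation}
The term with $c_\theta$ is exactly the correction found in \cite{GSK}. The other term equals $\alpha^2/\alpha_c^2$ and is due to the noncommutativity of momenta.

For $\tau^2+\kappa^2<1$ the operator (\ref{h1}) is an oscillator. It gives the energies
\begin{equation}
E_{\bf n}=\hbar\omega(2+\beta)+\hbar\Omega\left[\sqrt{\beta(\beta^2-\kappa^2)}\,(n_1+n_2+1)+\beta^{3/2}\Big(n_3+\frac12\Big)\right]\label{En}
\end{equation}
with $n_j=0,1,2,\dots$, and the wave functions
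\begin{equation}
\psi_{\bf n}=C_{\bf n}\,\phi({\bf y},{\bf u})\prod_{j=1}^3H_{n_j}(\sigma_j\zeta_j)\,e^{-\sigma_j^2\zeta_j^2/2}+O(\sqrt g).\label{wf}
\end{equation}
Here $H_n$ are Hermite polynomials, $C_{\bf n}$ is a normalization constant, $\sigma_1^4=\sigma_2^4=\beta/(\beta^2-\kappa^2)$ and $\sigma_3^4=\beta^3$. The terms $O(\sqrt g)$ are given by (\ref{corr}). From (\ref{pt}) we have
\begin{equation}
\|(H-E_{\bf n})\psi_{\bf n}\|\leq C\hbar\Omega\sqrt g,\label{qm}
\end{equation}
where $C$ depends only on ${\bf n}$, $\tau$, $\kappa$. By Duhamel's formula,
\[
\|e^{-iHt/\hbar}\psi_{\bf n}-e^{-iE_{\bf n}t/\hbar}\psi_{\bf n}\|\leq C\sqrt g\,\Omega|t|.
\]
So, although for $\kappa\neq0$ the spectrum is the whole line, the states (\ref{wf}) are quasi-stationary for times $|t|\ll\Omega^{-1}\sqrt{\omega/\Omega}$, that is, for many periods of the trap.

For $\kappa=0$ let us show that (\ref{En}) accounts for all the low-lying eigenvalues. Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $h$, and let $\mu_1\leq\mu_2\leq\dots$ be those of (\ref{h1}), both counted with multiplicity. The functions (\ref{wf}) are orthonormal up to $O(\sqrt g)$. Thus (\ref{qm}) shows that for a level $\mu$ of multiplicity $d$ at least $d$ eigenvalues of $h$ lie within $O(g^{3/2})$ of $4+2\beta+g\mu$. To exclude other eigenvalues it suffices to prove
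\begin{equation}
\liminf_{g\to0}\frac{\lambda_j-4-2\beta}{g}\geq\mu_j.\label{liminf}
\end{equation}

Take a sequence $g\to0$ along which the ratio in (\ref{liminf}) tends to its lower limit $N$, which is finite by the preceding remark. Let $\psi$ be a normalized combination of the first $j$ eigenfunctions, with coefficients independent of $g$. For small $g$ the oscillator ${\bf u}$ is in its ground state, since exciting it adds at least $2$ to the bound (\ref{low}). The identity (\ref{id}), extended by continuity to the form domain, gives
\begin{equation}
\epsilon^{-2}\|{\bf B}\psi\|^2+\|\Gamma^{-1}{\bm\pi}\psi\|^2+\langle W_\epsilon\rangle\leq N+o(1),\label{three}
\end{equation}
where $W_\epsilon=2(\gamma-g\tau x_3-\beta)/\epsilon^2$. Uniformly on bounded sets of ${\bm\zeta}$,
\[
W_\epsilon\to\beta\zeta_\perp^2+\beta^3\zeta_3^2,\qquad \Gamma\to\Gamma_0=\mathrm{diag}(1/\beta,1/\beta,1).
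\]
The function $W_\epsilon$ is convex, nonnegative and zero at the origin. Hence $W_\epsilon\geq c|{\bm\zeta}|$ for $|{\bm\zeta}|\geq1$ and small $\epsilon$, with $c>0$ independent of $\epsilon$. By (\ref{conv}), $\langle q^2+y^2\rangle$ is bounded as well.

So Rellich's theorem applies in the variables ${\bm\zeta}$, ${\bf y}$, ${\bf u}$. Along a subsequence, the first $j$ eigenfunctions converge in norm to orthonormal functions. We have $\|{\bf B}\psi\|\to0$ and
\[
{\bf B}=\nabla_y+\Gamma{\bf y}-\epsilon\,(g{\bf x}/\gamma)\times{\bm\pi}.
\]
Therefore the limit of $\psi$ is annihilated by $\nabla_y+\Gamma_0{\bf y}$ and has the form $\phi\,\chi({\bm\zeta})$. Weak lower semicontinuity of the last two terms of (\ref{three}), applied on balls of increasing radius, gives $\langle\chi|h_{eff}|\chi\rangle\leq N$. This holds for all normalized $\chi$ in a space of dimension $j$. The min-max principle yields $\mu_j\leq N$, which is (\ref{liminf}).

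Distinct levels are separated by gaps of order $g$. So (\ref{qm}) also shows that the exact eigenspaces agree with the spans of the corresponding functions (\ref{wf}) up to $O(\sqrt g)$.

So, {\it for $c_\theta=0$, fixed $\alpha/\alpha_c<1$ and $\Omega/\omega\to0$, any fixed number of the lowest eigenvalues of $H$ is given, with multiplicities, by}
\begin{align}
E={}&2\hbar\omega+\hbar\omega\left(1-\frac{\alpha^2}{\alpha_c^2}\right)^{1/2}+\hbar\Omega\left(1-\frac{\alpha^2}{\alpha_c^2}\right)^{3/4}\left(n_1+n_2+n_3+\frac32\right)\nonumber\\
&+O\!\left(\hbar\Omega\sqrt{\Omega/\omega}\right).\label{main}
\end{align}

Let us compare this with earlier results. If $\omega\to\infty$ at fixed $\alpha$, then $\tau\to0$, and the explicit terms of (\ref{main}) become
\[
3\hbar\omega-\frac{\alpha^2}{2m\Omega^2}+\hbar\Omega\left(n_1+n_2+n_3+\frac32\right).
\]
This is the spectrum of the averaged Hamiltonian \cite{G18a}. At finite $\tau$ the field also compresses the levels. Their spacing is isotropic to this order, although both the mass and the trap are anisotropic. The same power $3/4$ is known from the collapse of Landau levels in graphene in crossed fields \cite{LSB}.

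\section{Collapse of the energy levels at the critical field}

Let us now keep $g>0$ arbitrary, set $\kappa=0$, and let $\beta\to0$. We denote $D=\sqrt{1+g^2/2}$. The constants in the estimates of this section may depend on $g$ and on the number of the level.

We begin with a lower bound. The operators $P_1$, $P_2$, $q_1$, $q_2$ commute with $x_3$ and $y_3$, which can therefore be treated as parameters. Put $\xi=gx_3$, $\Delta=\sqrt{1+\xi^2}$, $\tilde g=g\xi^2/\Delta^2$ and
\begin{equation}
Y_1=\frac{y_1+\xi P_2}{\Delta},\qquad Y_2=\frac{y_2-\xi P_1}{\Delta}.
\end{equation}
Then $P_\perp^2+y_\perp^2\geq Y_1^2+Y_2^2$. Using $[P_1,P_2]=2igy_3$, we find
\[
[Y_j,q_k]=i\Delta\delta_{jk},\qquad [Y_1,Y_2]=2i\tilde gy_3.
\]
For any angle $\vartheta$,
\begin{align*}
Y_1^2+Y_2^2+q_\perp^2={}&\left[Y_1^2+(q_1\cos\vartheta+Y_2\sin\vartheta)^2\right]\\
&+\left[(Y_2\cos\vartheta-q_1\sin\vartheta)^2+q_2^2\right].
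\end{align*}
By the uncertainty relation, the brackets are at least $\Delta\cos\vartheta+2\tilde gy_3\sin\vartheta$ and $\Delta\cos\vartheta$, respectively. We maximize their sum over $\vartheta$ and drop $P_3^2\geq0$. This gives
\begin{equation}
h\geq3+2\Delta-2\tau\xi+(q_3^2+y_3^2+V),\qquad V=2\sqrt{\Delta^2+\tilde g^2y_3^2}-2\Delta.\label{fib}
\end{equation}

Let $e(\xi)\geq1$ be the lowest eigenvalue of the operator in parentheses. Its next eigenvalue is at least $3$. For large $|\xi|$, Temple's inequality (\cite{RS}, Theorem XIII.5) with the ground state of $q_3^2+y_3^2$ as the trial function gives
\[
e(\xi)\geq1+\langle V\rangle-\frac{\langle V^2\rangle}{2-\langle V\rangle}=1+\frac{g^2}{2|\xi|}+O(\xi^{-2}).
\]
Here we used $0\leq\tilde g^2y_3^2/\Delta-V\leq\tilde g^4y_3^4/4\Delta^3$.

If $\Delta\leq1/(2D\beta)$, then (\ref{fib}) exceeds $4$ by at least $2(\Delta-|\xi|)\geq1/\Delta\geq2D\beta$. Otherwise $1/|\xi|=O(\beta)$. Since $2(1-\tau)\geq\beta^2$, the excess is then at least $\beta^2|\xi|+D^2/|\xi|-O(\beta^2)$. In both cases
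\begin{equation}
h\geq4+2D\beta-O(\beta^2).\label{lb}
\end{equation}

For the upper bound we put
\[
R=\frac{D}{g\beta},\qquad \nu=\sqrt R,\qquad \rho=gx_3-\nu,\qquad {\bf w}={\bf y}_\perp-\frac{y_3}{x_3}{\bf x}_\perp,
\]
and take the trial functions
\begin{equation}
\psi\propto\chi(x_3)\sqrt{\rho}\,\exp\left(-\frac{\nu x_\perp^2+\rho w^2+y_3^2+u^2}{2}+i\nu(x_1y_2-x_2y_1)\right).
\end{equation}
Here $\chi$ is real, smooth, normalized and supported in $|x_3-R|\leq R^{3/4}$, where $\rho>0$ for small $\beta$. At fixed $x_3$, the variables ${\bf x}_\perp$, ${\bf w}$, $y_3$ are independent Gaussian variables with $\langle x_\perp^2\rangle=1/\nu$, $\langle w^2\rangle=1/\rho$, $\langle y_3^2\rangle=1/2$. Integration over them gives the following contributions to the energy, each to be integrated with the weight $\chi^2dx_3$:
\begin{align*}
P_\perp^2&:\ gx_3+\frac{g}{2x_3}, & q_\perp^2&:\ gx_3,\\
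y_\perp^2&:\ \frac1\rho+\frac{1}{2\nu x_3^2}, & q_3^2+y_3^2&:\ 1+\frac{\rho}{2\nu x_3^2},\\
P_3^2&:\ \frac{\chi'^2}{\chi^2}+\frac{g^2}{4\rho^2}+\frac{\rho}{4\nu x_3^4}+\frac{g^2}{2\nu\rho}, & u^2+v^2&:\ 3.
\end{align*}
Adding the term $-2g\tau x_3$, we get $\langle h\rangle=4+\int(\chi'^2+U\chi^2)\,dx_3$. On the support of $\chi$,
\[
U=\frac{D^2}{g}\left(\frac{x_3}{R^2}+\frac1{x_3}\right)+O(R^{-3/2})=2D\beta+O(\beta^{3/2}).
\]
For any fixed $j$ we can choose $j$ functions $\chi$ with disjoint supports and with $\int\chi'^2dx_3=O(R^{-3/2})$. The min-max principle and (\ref{lb}) then give
\begin{equation}
\lambda_j=4+2D\beta+O(\beta^{3/2}).\label{col}
\end{equation}

This also locates the particle. Using the $j$-th eigenfunction as a trial function for another field $\tau'<1$, we have
\[
\lambda_1(\tau')\leq\lambda_j(\tau)+2g(\tau-\tau')\langle x_3\rangle_j.
\]
We take $\beta'=\beta(1\pm\beta^{1/4})$, so that $2(\tau-\tau')=\pm2\beta^{9/4}(1+O(\beta^{1/4}))$, and apply (\ref{col}). The two signs together give $g\beta\langle x_3\rangle_j=D+O(\beta^{1/4})$.

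So, {\it for $c_\theta=0$, arbitrary $\Omega/\omega$ and every fixed $j$, as $\alpha$ tends to $\alpha_c$ from below,}
\begin{align}
E_j&=2\hbar\omega+\hbar\sqrt{\left(\omega^2+\frac{\Omega^2}{2}\right)\left(1-\frac{\alpha^2}{\alpha_c^2}\right)}+O(\beta^{3/2}),\label{Ec}\\
\langle X_3\rangle_j&=\frac{\hbar}{\alpha_c}\sqrt{\frac{\omega^2+\Omega^2/2}{1-\alpha^2/\alpha_c^2}}\,\left(1+O(\beta^{1/4})\right).\label{Xc}
\end{align}
Every level thus falls to the edge $2\hbar\omega$ of the critical spectrum, while the particle moves off to infinity.

\subsection*{Conclusion}

We have studied the total Hamiltonian of a particle in a uniform field in the rotationally and time reversal invariant noncommutative phase space. This extends the problem solved in \cite{GSK} to noncommuting momenta and removes the averaging used in \cite{GS,G18a,G18b,GT23}.

The identity (\ref{id}) shows that the noncommutativity of momenta confines the particle by the potential (\ref{pot}), which can withstand only the finite force $\alpha_c=\Omega\sqrt{m\hbar\omega}$. For commuting coordinates the spectrum changes at this force from a discrete set to a half-line and then to the whole line. When the coordinates do not commute either, any nonzero field makes the spectrum the whole line. The oscillator levels then survive, for large $\omega$ and $\tau^2+\kappa^2<1$, as the quasi-stationary states (\ref{En}), (\ref{wf}) with the effective mass (\ref{meff}).

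The critical force and the classification of the spectrum are exact. Formulas (\ref{main}), (\ref{Ec}) and (\ref{Xc}) are asymptotic, with the stated remainders. We have not determined whether the spectrum outside the discrete phase is absolutely continuous, nor whether the self-adjoint extension is unique for $c_\theta\alpha\neq0$.

\end{document}
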